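\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\CN}{\mathcal C_N}
\newcommand{\sn}{\mathbb S^2}

\title[A short proof of the symmetric Mahler inequality in dimension three]
{A Short Proof of the Symmetric Mahler Inequality in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iriyeh and Shibata proved that \(|K|\,|K^\circ|\geq 32/3\) for all
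origin-symmetric convex bodies \(K\subset\R^3\). We give a short,
self-contained proof of this inequality and of its equality case for
polytopes. Apart from elementary facts about convex sets, it uses only Euler's
formula and the Brunn--Minkowski inequality in the plane.

The proof starts from the admissible shadow systems of Chen, Li, Xi and Xu.
Moving the vertices parallel to two suitably chosen facets reduces their
combinatorial classification to one count, and no theorem on shadow systems
needs to be quoted.
\end{abstract}

\maketitle

\section{Introduction}

Let \(K=-K\) be a convex body in \(\R^n\). Its polar body and its volume
product are
\[
 K^\circ=\{y\in\R^n: x\cdot y\leq 1\text{ for all }x\in K\},
 \qquad \VP(K)=|K|\,|K^\circ|.
\]
Mahler conjectured that \(\VP(K)\geq 4^n/n!\), which is the value for the cube,
and he settled the case \(n=2\) in \cite{Mahler}. The bound was later
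established for unconditional bodies \cite{SaintRaymond} and for zonoids
\cite{Reisner}, and in general up to an exponential factor \cite{BM}.

The first proof for \(n=3\) is due to Iriyeh--Shibata \cite{IS}. It was
streamlined by Fradelizi--Hubard--Meyer--Rold\'an-Pensado--Zvavitch
\cite{FHMRZ}, and both versions depend on a topological equipartition theorem.
A recent preprint of OpenAI \cite{OpenAI} treats all dimensions. It uses a
special conformal map, a mass estimate for holomorphic maps of several
variables and, for the equality case, the Hansen--Lima classification of normed
spaces with a ball intersection property. These three works also determine the
equality cases among all symmetric bodies, a question not considered here.

The work closest to ours is that of Chen--Li--Xi--Xu \cite{CLXX1,CLXX2}. They
take a polytope that minimizes \(\VP\) under a bound on the number of vertices,
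and move its vertices in a common direction while keeping the facets planar.
Such motions are shadow systems in the sense of Rogers--Shephard \cite{RS}. The
convexity theorem of Campi--Gronchi \cite{CG}, in the form with rigidity proved
by Meyer--Reisner \cite{MR}, shows that neither the minimizer nor its polar has
a non-trivial motion of this kind. The polytopes with this property are then
classified. We give a simpler proof of the main theorem of \cite{CLXX2}.

\begin{theorem}\label{thm:main}
If \(K\subset\R^3\) is an origin-symmetric convex body, then
\[
        |K|\,|K^\circ|\geq\frac{32}{3}.
\]
Among origin-symmetric polytopes, equality holds exactly for the affine images
of the cube and of the octahedron.
\end{theorem}

From \cite{CLXX1,CLXX2} we take the choice of a minimizer, the notion of an
admissible speed, and the idea of counting such speeds by Euler's formula. The
argument of \cite{CLXX2} is simplified in three ways.
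\begin{enumerate}
\item We deform only one of the minimizer and its polar, namely the one with
fewer vertices. The polar of the deformed polytope then enters only through its
volume.
\item Any two planes in \(\R^3\) are parallel to a common direction. So the
motion can be taken parallel to two arbitrary facets, adjacent or not, and any
two of the planarity equations can be discarded. This observation replaces the
entire case analysis of \cite[Lemma~5.2]{CLXX2}.
\item We keep the volume fixed, as Mahler did in the plane. It then suffices to
compare three polar volumes. We do this directly, with strict inequality, in
place of invoking the Meyer--Reisner theorem and its rigidity statement.
\end{enumerate}

Section~\ref{sec:tools} collects the standard tools, and
Section~\ref{sec:admissible} computes the volume along an admissible shadow
system. Section~\ref{sec:minimizers} shows that the admissible speeds of a
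minimizer form a space of dimension at most three. Section~\ref{sec:count}
gives a condition under which this dimension is at least four, and
Section~\ref{sec:main} compares the two bounds.

\section{Notation and tools}\label{sec:tools}

From now on, a \emph{polytope} is an origin-symmetric convex polytope in
\(\R^3\) with non-empty interior. We write \(V(P)\), \(E(P)\), \(F(P)\) for the
numbers of vertices, edges and facets of \(P\). The facets of \(P^\circ\) are
the sets \(\{y\in P^\circ:x\cdot y=1\}\), where \(x\) is a vertex of \(P\).
Thus polarity exchanges \(V\) and \(F\). The volume product is unchanged by
polarity and by invertible linear maps, and it is continuous in the Hausdorff
metric.

We use the Brunn--Minkowski inequality \cite[Theorem~7.1.1]{Schneider} in its
multiplicative form. If \(A\) and \(B\) are convex polygons of positive area in
parallel planes, and \(\lambda,\mu>0\) satisfy \(\lambda+\mu=1\), then
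\begin{equation}\label{eq:BM}
        \area(\lambda A+\mu B)\geq\area(A)^\lambda\area(B)^\mu,
\end{equation}
with equality only if \(B\) is a translate of \(A\).

For an even integer \(N\geq6\), let \(\CN\) be the class of polytopes with at
most \(N\) vertices.

\begin{lemma}\label{lem:existence}
The volume product has a minimizer in \(\CN\).
\end{lemma}

\begin{proof}
We use Auerbach's normalization. Given \(P\in\CN\), map three vertices with the
largest absolute determinant linearly to \(e_1,e_2,e_3\). By Cramer's rule,
\(P\) becomes
\[
 \conv\{\pm e_1,\pm e_2,\pm e_3,\pm z_4,\ldots,\pm z_{N/2}\}
 \qquad\text{with } z_i\in[-1,1]^3,
\]
where repetitions are allowed. All polytopes of this form lie in \(\CN\), and
\(\VP\) is a continuous function of the \(z_i\), which range over a compact
set.
\end{proof}

\section{Admissible shadow systems}\label{sec:admissible}

Let \(P\) be a polytope with vertex set \(\V\), and let \(\theta\in\sn\). A
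\emph{speed} is an odd function \(\alpha:\V\to\R\). The speeds form a vector
space of dimension \(V(P)/2\). Each speed defines origin-symmetric sets
\[
        P_t=\conv\{x(t):x\in\V\},\qquad x(t)=x+t\alpha(x)\theta .
\]

\begin{definition}[\cite{CLXX1,CLXX2}]
A speed is \emph{\(\theta\)-admissible} if, for each facet \(G\) not parallel
to \(\theta\), it agrees with some affine function on the vertices of \(G\).
The space of these speeds is denoted by \(A_\theta(P)\).
\end{definition}

The next lemma is from \cite[Section~3]{CLXX1}; see also
\cite[Section~2]{Guberman}. We include a short proof.

\begin{lemma}\label{lem:volume}
There is a linear functional \(L\) on \(A_\theta(P)\) such that, for each
\(\alpha\in A_\theta(P)\) and all sufficiently small \(|t|\),
\[
        |P_t|=|P|+tL(\alpha).
\]
\end{lemma}

\begin{proof}
The moved vertices of a facet \(G\) are coplanar: they either stay in the plane
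of \(G\) or are the images of the old vertices under an affine map. For small
\(|t|\) they are the vertices, in the same cyclic order, of a convex polygon
\(G_t\), and all other moved vertices lie strictly on the same side of its
plane as the origin. So \(G_t\) is a facet of \(P_t\). Each edge of \(G_t\) is
shared with \(G'_t\), where \(G'\) is the corresponding neighbour of \(G\).
Since the adjacency graph of the facets of \(P_t\) is connected, \(P_t\) has no
other facets.

Triangulate each facet of \(P\) by diagonals, and order the vertices \(a,b,c\)
of each triangle so that \(\det(a,b,c)>0\). For small \(|t|\), summing over the
triangles gives
\[
 |P_t|=\frac16\sum\det\bigl(a+t\alpha(a)\theta,\;b+t\alpha(b)\theta,\;
 c+t\alpha(c)\theta\bigr).
\]
When the determinants are expanded, the terms with two or three columns
parallel to \(\theta\) vanish. What remains is \(|P|\) plus \(t\) times a
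linear function of \(\alpha\).
\end{proof}

\section{Minimizers have few admissible speeds}\label{sec:minimizers}

Call a speed a \emph{shear} if \(\alpha(x)=w\cdot x\) on \(\V\) for some
\(w\in\theta^\perp\). The shears form a two-dimensional space.

In the situation where we apply it, the following lemma is a consequence of
\cite{CG} and \cite[Proposition~7]{MR}. The direct proof below uses Busemann's
method \cite{Busemann} of matching sections by the volume beneath them, as do
the arguments in \cite{Ball,MR}. For a polytope, the equality case is settled
by a finiteness argument.

\begin{lemma}\label{lem:polar}
Let \(\alpha\) be a speed, and let \(t>0\) be such that \(P_t\) and \(P_{-t}\)
have non-empty interior. If \(|P_t^\circ|\geq|P^\circ|\) and
\(|P_{-t}^\circ|\geq|P^\circ|\), then \(\alpha\) is a shear.
\end{lemma}

\begin{proof}
Rescaling \(\alpha\), we may take \(t=1\). Put \(K=P^\circ\) and
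\[
 K_\pm=P_{\pm1}^\circ
 =\{y: x\cdot y\pm\alpha(x)\,\theta\cdot y\leq1\text{ for all }x\in\V\}.
\]
We call \(\theta\cdot y\) the height of \(y\), and denote by \(h\) the largest
height in \(K\). Let \(K(s)\) and \(K_\pm(s)\) be the sections at height \(s\),
and let \(g(s)\) and \(g_\pm(s)\) be their areas. Strictly between the lowest
and highest points of each body, its sections vary continuously and have
positive area.

\smallskip
\noindent\emph{Step 1: sections at equal heights are translates.}
For \(p,q>0\), set
\[
 \lambda=\frac{q}{p+q},\qquad \mu=\frac{p}{p+q},\qquad
 s=\lambda p+\mu q=\frac{2pq}{p+q}.
\]
Since \(\lambda p=\mu q\), the terms containing \(\alpha\) cancel when we
combine the defining inequalities of \(K_+(p)\) and \(K_-(q)\) with weights
\(\lambda\) and \(\mu\). Hence
\begin{equation}\label{eq:inclusion}
        \lambda K_+(p)+\mu K_-(q)\subset K(s).
\end{equation}
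Let \(U=|K|/2\). By symmetry and the hypothesis, each of \(K_\pm\) has volume
at least \(U\) above height \(0\). For \(0<u<U\) we can therefore define
\(p=p(u)\) and \(q=q(u)\) by
\[
        \int_0^{p}g_+=\int_0^{q}g_-=u .
\]
These are \(C^1\) functions with \(p'=1/g_+(p)\) and \(q'=1/g_-(q)\). By the
weighted arithmetic--geometric mean inequality, the corresponding function
\(s=s(u)\) satisfies
\[
 s'=2\left(\frac{\lambda^2}{g_+(p)}+\frac{\mu^2}{g_-(q)}\right)
 \geq\frac{2\lambda^\lambda\mu^\mu}{g_+(p)^\lambda\,g_-(q)^\mu}.
\]
On the other hand, \eqref{eq:BM} and \eqref{eq:inclusion} give
\(g(s)\geq g_+(p)^\lambda g_-(q)^\mu\). Thus
\begin{equation}\label{eq:key}
        g(s)\,s'\geq2\lambda^\lambda\mu^\mu\geq1,
\end{equation}
and the last inequality is strict unless \(\lambda=\mu=1/2\). In particular,
\(s\) is strictly increasing with values in \((0,h)\), and
\[
        U=\int_0^h g\;\geq\int_0^U g(s(u))\,s'(u)\,du\;\geq\;U .
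\]
So \(s\) maps \((0,U)\) onto \((0,h)\), and by continuity equality holds
throughout \eqref{eq:key} for every \(u\). This forces \(p=q=s\), together with
equality in \eqref{eq:BM} and \eqref{eq:inclusion}. That is, \(K_+(s)\) and
\(K_-(s)\) are translates of each other, and their average is \(K(s)\). We may
write
\[
        K_\pm(s)=K(s)\mp s\,w(s),\qquad w(s)\in\theta^\perp,\quad 0<s<h.
\]
The function \(w\) is continuous, because the centroids of the sections are.

\smallskip
\noindent\emph{Step 2: \(w\) is constant.}
Substituting the points \(y\mp s\,w(s)\) into the inequalities that define
\(K_\pm\), we obtain
\begin{equation}\label{eq:slack}
 x\cdot y+s\,|\alpha(x)-w(s)\cdot x|\leq1
 \qquad(x\in\V,\ y\in K(s),\ 0<s<h).
\end{equation}
Take two non-parallel sides of the polygon \(K(s)\). They lie in planes
\(x\cdot y=1\) and \(x'\cdot y=1\), where \(x,x'\in\V\) have linearly
independent projections on \(\theta^\perp\). By \eqref{eq:slack},
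\[
        w(s)\cdot x=\alpha(x),\qquad w(s)\cdot x'=\alpha(x'),
\]
and these equations determine \(w(s)\). There are finitely many pairs \(x,x'\),
so the continuous function \(w\) takes finitely many values. It is therefore
constant, and by continuity \eqref{eq:slack} extends to \(s=h\).

Finally, let \(x\in\V\). The facet \(\{y\in K:x\cdot y=1\}\) is not contained
in \(\theta^\perp\). After replacing \(x\) by \(-x\) if necessary, it contains
a point of positive height, and \eqref{eq:slack} yields
\(\alpha(x)=w\cdot x\). Hence \(\alpha\) is a shear.
\end{proof}

\begin{corollary}\label{cor:upper}
If \(P\) minimizes \(\VP\) in \(\CN\), then \(\dim A_\theta(P)\leq3\) for every
\(\theta\in\sn\).
\end{corollary}

\begin{proof}
Let \(\alpha\in A_\theta(P)\) satisfy \(L(\alpha)=0\). For small \(t>0\), the
polytopes \(P_{\pm t}\) belong to \(\CN\) and have volume \(|P|\), by
Lemma~\ref{lem:volume}. Minimality gives \(|P_{\pm t}^\circ|\geq|P^\circ|\), so
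\(\alpha\) is a shear by Lemma~\ref{lem:polar}. Thus the kernel of \(L\) has
dimension at most two.
\end{proof}

\section{An Euler-type count}\label{sec:count}

\begin{lemma}\label{lem:count}
If \(8\leq V(P)\leq F(P)\), then \(\dim A_\theta(P)\geq4\) for some
\(\theta\in\sn\).
\end{lemma}

\begin{proof}
Write \(V,E,F\) for \(V(P),E(P),F(P)\). A speed is described by \(k=V/2\geq4\)
unknowns. If a facet \(G\) has \(m(G)\) vertices, then agreement with an affine
function on these vertices amounts to \(m(G)-3\) linear equations. Since speeds
are odd, \(-G\) gives the same equations. By Euler's formula and \(F\geq V\),
the number of equations coming from all pairs \(\pm G\) is
\[
 \frac12\sum_G\bigl(m(G)-3\bigr)=E-\frac{3F}{2}=V-\frac F2-2\leq k-2 .
\]
Select two of these equations, or all of them if there are fewer than two. They
come from at most two pairs of facets, and we choose \(\theta\) parallel to
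these facets. The selected equations are then not required for
\(\theta\)-admissibility. At most \(k-4\) equations in \(k\) unknowns remain.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an even \(N\geq6\), and let \(P\) be any minimizer of \(\VP\) in \(\CN\);
one exists by Lemma~\ref{lem:existence}. Choose \(Q\in\{P,P^\circ\}\) with
\(V(Q)\leq F(Q)\). Then \(V(Q)\leq V(P)\leq N\) and \(\VP(Q)=\VP(P)\), so \(Q\)
is also a minimizer in \(\CN\). Corollary~\ref{cor:upper} and
Lemma~\ref{lem:count} give \(V(Q)<8\). Hence \(Q\) has exactly three pairs of
opposite vertices, and is a linear image of the octahedron
\(\conv\{\pm e_1,\pm e_2,\pm e_3\}\). Therefore \(P\) is a linear image of the
octahedron or of its polar \([-1,1]^3\), and
\[
        \VP(P)=\frac43\cdot8=\frac{32}{3}.
\]

As \(N\) is arbitrary, the inequality holds for all polytopes. A polytope that
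attains equality is a minimizer in some \(\CN\), so it is a linear image of the
cube or the octahedron. Conversely, an origin-symmetric affine image of either
body is a linear image, and attains equality. Every origin-symmetric convex
body is a Hausdorff limit of origin-symmetric polytopes, so the inequality
extends to it by continuity.
\end{proof}

\end{document}
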